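\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{defn*}{Definition}
\newtheorem*{ua}{Ultrapower Axiom}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crt}{\operatorname{crt}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Compactness and Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Strong compactness and supercompactness have almost the same definition.

\begin{defn*}
Let \(\kappa\) be an uncountable cardinal and let \(\alpha\geq\kappa\). Then \(\kappa\) is {\it \(\alpha\)-strongly compact} if there is a fine \(\kappa\)-complete ultrafilter on \(P_\kappa(\alpha)\), and {\it \(\alpha\)-supercompact} if there is one that is also normal. The prefix is dropped when this holds for all \(\alpha\geq\kappa\).
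\end{defn*}

Solovay conjectured that the two notions coincide. The first obstacle was found by Menas \cite{Menas}.

\begin{thm*}[Menas]
The least measurable limit of strongly compact cardinals, if there is one, is strongly compact but not supercompact.
\end{thm*}

The second obstacle is independence. Magidor \cite{MagidorCrisis} showed that the least strongly compact cardinal can consistently be the least measurable, and can consistently be supercompact. So ZFC does not decide whether there are counterexamples other than those of Menas's type. Goldberg decided the question from the following principle, abbreviated UA, which holds in the known canonical inner models.

\begin{ua}
Given ultrapower embeddings \(j_0:V\to M_0\) and \(j_1:V\to M_1\), there are internal ultrapower embeddings \(k_0:M_0\to P\) and \(k_1:M_1\to P\) with \(k_0\circ j_0=k_1\circ j_1\).
\end{ua}

\begin{thm*}[Goldberg; UA]
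A strongly compact cardinal that is not supercompact is a measurable limit of supercompact cardinals.
\end{thm*}

In particular, UA makes the least strongly compact cardinal supercompact. Our purpose is to give a short proof of this theorem, assuming only the textbook facts listed in Section \ref{Classical}.

The theorem is the main result of \cite{CC}. Its proof was reworked in \cite{Equivalence} and in the monograph \cite{Book}, and the case of the least strongly compact cardinal is also treated in \cite{Least}. These proofs have two stages. In the first, one shows that the critical point of a certain minimal ultrapower, the {\it Ketonen embedding}, is sufficiently strongly compact, and then uses independent families to show that the ultrapower is closed under long sequences. In the second, one factors an ultrafilter into irreducible ultrafilters and proves the Irreducibility Theorem, which transfers this closure to the factors. Underlying the argument is a structure theory for ultrafilters under UA, involving the seed order, translation functions, pushouts, and the Rudin--Frol\'ik order.

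We keep Ketonen embeddings and Goldberg's universal property for them, which is proved in Section \ref{KetonenSection}. The structure theory is not needed, and each stage is replaced by a direct argument.

The first stage is Section \ref{ClosureSection}. Goldberg observed in \cite[\S3.3]{CC} that an ultrapower can inherit closure from a supercompactness measure that is internal to it. We show that a fine ultrafilter is enough, and that a suitable one can be derived from the Ketonen embedding itself. Thus we need neither independent families nor any information about the critical point.

The second stage is Section \ref{MainSection}. We compare an arbitrary strong compactness embedding \(j:V\to M\) with a Ketonen embedding, and pull a fragment of the latter back into \(M\). The result is an elementary embedding between rank initial segments of \(M\), and its critical point reflects to the cardinal we want. This avoids both factorization and the Irreducibility Theorem. The latter carries more information than the theorem above, and we do not reprove it.

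UA is used only once, to prove the universal property. Hence the whole theorem follows from that property; in \cite[\S3.2]{Equivalence} this is observed for the least strongly compact cardinal. Finally, Section \ref{LocalSection} derives from the same lemmas the local theorem on the least \(\delta\)-strongly compact cardinal that is also stated in the introduction of \cite{CC}.

\section{Preliminaries}
\subsection{Notation}
An elementary embedding \(j:M\to N\) between inner models is an {\it ultrapower embedding} if it has a {\it seed}: a point \(x\in N\) such that every element of \(N\) is \(j(f)(x)\) for some function \(f\in M\). Then \(j\) is the ultrapower by the \(M\)-ultrafilter derived from \(j\) using \(x\). If this ultrafilter belongs to \(M\), then \(j\) is {\it internal}; in this case \(j\) is definable over \(M\) and \(N\subseteq M\). The identity is allowed. A composition of internal ultrapower embeddings is an internal ultrapower embedding. When no domain is mentioned, it is \(V\).

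If \(j:V\to M\) is elementary and \(x\in j(X)\), the ultrapower \(i:V\to N\) by the ultrafilter on \(X\) derived from \(j\) using \(x\) has an elementary {\it factor map} \(\pi:N\to M\), with \(\pi\circ i=j\) and \(\pi([\id])=x\).

We say that \(j\) is {\it continuous} at a limit ordinal \(\delta\) if \(j(\delta)=\sup j[\delta]\). The ultrapower by a countably complete ultrafilter on \(X\) is closed under \(\omega\)-sequences, and its embedding is continuous at \(\delta\) if \(\cf(\delta)=\omega\) or \(\cf(\delta)>|X|\).

For ordinals \(\mu\) and \(\theta\), let \(P_\mu(\theta)=\{\sigma\subseteq\theta:|\sigma|<\mu\}\). Cofinalities and successors without a superscript are computed in \(V\). Ultrapowers of \(V\) inherit UA, so our results can be applied inside them.

\subsection{Classical Facts}\label{Classical}
The following theorems of ZFC are standard; see \cite{Jech} and \cite[\S\S22--23]{Kanamori}.
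\begin{enumerate}[(F1)]
\item If \(j:V\to M\) is an ultrapower embedding and \(j[X]\in M\), then \(M\) is closed under \(|X|\)-sequences.
\item If \(j:V\to M\) is the ultrapower by a nonprincipal countably complete ultrafilter on a cardinal \(\theta\), then \(j[\theta^+]\notin M\).
\item (Ulam) If \(\eta\) is an infinite successor cardinal, then \(\{\xi<\eta:\cf(\xi)=\omega\}\) splits into \(\eta\) disjoint stationary sets.
\item (Kunen \cite{Kunen}) There is no nontrivial elementary embedding from \(V_{\alpha+2}\) to itself.
\item (Solovay \cite{Solovay}) If \(\theta\geq\kappa\) is regular and \(\kappa\) is \(\theta\)-strongly compact, then \(\theta^{<\kappa}=\theta\).
\item If \(\rho<\kappa\), \(\rho\) is \({<}\kappa\)-supercompact, and \(\kappa\) is \(\alpha\)-supercompact (respectively \(\alpha\)-strongly compact), then \(\rho\) is \(\alpha\)-supercompact (respectively \(\alpha\)-strongly compact).
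\end{enumerate}

\subsection{Three Lemmas on Embeddings}
The lemmas in this subsection are known and do not use UA. The first is used in the same way in \cite[\S4.1]{CC}; the other two come from \cite{Ketonen} and \cite{MagidorRole}.

\begin{lma}\label{Small}
Suppose \(j:V\to M\) is an ultrapower embedding and \(\beta\leq j(\alpha)\). Then there is a countably complete ultrafilter on the set \({}^\beta\alpha\) whose embedding \(i\) satisfies \(i(\alpha)\geq\beta\), and also \(i\res\alpha=j\res\alpha\) if \(\beta=j(\alpha)\).
\end{lma}
\begin{proof}
Let \(x\in j(X)\) be a seed. For \(\xi<\beta\), choose \(f_\xi:X\to\alpha\) with \(j(f_\xi)(x)=\xi\), and let \(p(y)=\langle f_\xi(y):\xi<\beta\rangle\). Derive \(i\) from \(j\) using \(j(p)(x)\), and let \(\pi\) be the factor map. Each \(\xi<\beta\) equals \(j(p)(x)(j(\xi))\), which lies in \(\ran(\pi)\). So \(\pi\res\beta\) is the identity, and both conclusions follow from \(\pi\circ i=j\).
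\end{proof}

\begin{lma}[Ketonen]\label{Cover}
Suppose \(j:V\to M\) is an ultrapower embedding and \(\theta\) is an uncountable regular cardinal. Then there is \(Y\in M\) with \(j[\theta]\subseteq Y\subseteq j(\theta)\) and \(|Y|^M\leq\cf^M(\sup j[\theta])\).
\end{lma}
\begin{proof}
Let \(C\in M\) be club in \(\sup j[\theta]\), of order type \(\cf^M(\sup j[\theta])\). Since \(j[\theta]\) is \(\omega\)-closed, \(j^{-1}[C]\) is unbounded in \(\theta\). Let \(g:\theta\to\theta\) be its increasing enumeration, and let \(Y=j(g)^{-1}[C]\).
\end{proof}

For a limit ordinal \(\gamma\), a cardinal \(\rho<\gamma\) is \({<}\gamma\)-supercompact if and only if \(V_\gamma\) satisfies that \(\rho\) is supercompact.

\begin{lma}[Magidor]\label{Magidor}
Suppose \(\gamma,\gamma'\) are limit ordinals and \(t:V_\gamma\to V_{\gamma'}\) is elementary with critical point \(\rho\). Then \(\rho\) is \({<}\gamma\)-supercompact.
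\end{lma}
\begin{proof}
Otherwise, let \(\alpha\in[\rho,\gamma)\) be least such that \(\rho\) is not \(\alpha\)-supercompact. Then \(t(\rho)\leq\alpha\), or else \(t[\alpha]\) would induce a normal fine ultrafilter on \(P_\rho(\alpha)\). By elementarity \(t(\rho)\) is \({<}t(\alpha)\)-supercompact, and \(t(\alpha)>\alpha\) by (F4). So \(\rho\) is \({<}t(\rho)\)-supercompact and \(t(\rho)\) is \(\alpha\)-supercompact. By (F6), this contradicts the choice of \(\alpha\).
\end{proof}

\section{Ketonen Embeddings under UA}\label{KetonenSection}
This section contains all the ultrafilter theory we need. The terminology and the two consequences of UA are Goldberg's \cite[\S3]{Equivalence}. We work with limit ordinals in place of regular cardinals.

\begin{defn}
A limit ordinal \(\delta\) is {\it uniform} if some ultrapower embedding is discontinuous at \(\delta\). An ultrapower embedding \(e:V\to Q\) is {\it Ketonen at \(\delta\)} if \(\sup e[\delta]\) is a seed for \(e\) and is not uniform in \(Q\).
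\end{defn}

Clearly \(\delta\) is uniform if and only if \(\cf(\delta)\) is. If \(e\) is Ketonen at \(\delta\) and continuous at \(\delta\), then its seed lies in its range, so \(e\) is the identity and \(\delta\) is not uniform. If it is discontinuous at \(\delta\), it is the ultrapower by a nonprincipal ultrafilter on \(\delta\).

\begin{lma}[Ketonen]\label{Existence}
There is a Ketonen embedding at every limit ordinal.
\end{lma}
\begin{proof}
We first show that for every limit ordinal \(\delta\) there is an ultrapower embedding \(j:V\to M\) such that \(\sup j[\delta]\) is not uniform in \(M\). Let \(\delta\) be the least counterexample. Since the identity does not work, there is an ultrapower embedding \(i:V\to N\) with \(\delta'=\sup i[\delta]<i(\delta)\). The least counterexample in \(N\) is \(i(\delta)\), so there is an internal ultrapower embedding \(k:N\to M\) such that \(\sup k[\delta']\) is not uniform in \(M\). Then \(k\circ i\) works for \(\delta\), a contradiction.

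Given such a \(j\), derive \(e:V\to Q\) from \(j\) using \(\sup j[\delta]\). The factor map sends the seed \(b=[\id]\) to \(\sup j[\delta]\). Hence \(b=\sup e[\delta]\) and \(b\) is not uniform in \(Q\).
\end{proof}

\begin{thm}[UA; the universal property]\label{Universal}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\), and \(j:V\to M\) is an ultrapower embedding such that \(\sup j[\delta]\) is not uniform in \(M\). Then there is an internal ultrapower embedding \(k:Q\to M\) with \(k\circ e=j\) and \(k(\sup e[\delta])=\sup j[\delta]\).
\end{thm}
\begin{proof}
Let \(b=\sup e[\delta]\) and \(a=\sup j[\delta]\). By UA, take internal ultrapower embeddings \(\ell:Q\to P\) and \(h:M\to P\) with \(\ell\circ e=h\circ j\). These are continuous at \(b\) and \(a\) respectively, so \(\ell(b)=h(a)\). Thus \(\ell(e(f)(b))=h(j(f)(a))\) for all \(f\), and so \(\ran(\ell)\subseteq\ran(h)\). The map \(k=h^{-1}\circ\ell\) is elementary, \(k\circ e=j\), and \(k(b)=a\).

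A seed \(x\) for \(j\) is also a seed for \(k\). The \(Q\)-ultrafilter derived from \(k\) using \(x\) is the one derived from \(\ell\) using \(h(x)\). It belongs to \(Q\) because \(\ell\) is internal.
\end{proof}

\begin{cor}[UA]\label{Internal}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\), and \(i\) is the ultrapower by a countably complete ultrafilter on a set of size less than \(\cf(\delta)\). Then \(i\res Q:Q\to i(Q)\) is an internal ultrapower embedding of \(Q\).
\end{cor}
\begin{proof}
Let \(b=\sup e[\delta]\). The map \(i\circ e=i(e)\circ i\) is an ultrapower embedding from \(V\) to \(i(Q)\). Since \(\cf(b)=\cf(\delta)\), we have \(\sup(i\circ e)[\delta]=\sup i[b]=i(b)\), which is not uniform in \(i(Q)\). Theorem \ref{Universal} gives an internal ultrapower embedding \(k:Q\to i(Q)\) that agrees with \(i\) on \(e[V]\cup\{b\}\). As \(b\) is a seed, \(k=i\res Q\).
\end{proof}

\section{The Closure of Ketonen Ultrapowers}\label{ClosureSection}
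We now work toward the following theorem.

\begin{thm}[UA]\label{Closure}
Suppose \(\gamma\) is a singular strong limit cardinal of cofinality \(\omega\), and \(e:V\to Q\) is Ketonen at an ordinal of cofinality \(\gamma^+\). Then \(Q\) is closed under \(\gamma^+\)-sequences.
\end{thm}

\subsection{Two Sources of Closure}
The first source is available when \(e\) does not move an ordinal far. The argument is taken from the version of Kunen's theorem in \cite[\S4.1]{CC}.

\begin{lma}[UA]\label{Short}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\) and \(\gamma\leq\cf(\delta)\) is a strong limit cardinal. If \(e(\alpha)<\gamma\), then \(Q\) is closed under \(\alpha\)-sequences.
\end{lma}
\begin{proof}
By Lemma \ref{Small}, \(e\res\alpha=i\res\alpha\) for the embedding \(i\) of some countably complete ultrafilter on a set of size less than \(\gamma\). By Corollary \ref{Internal}, \(i\res\alpha\in Q\). Now apply (F1).
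\end{proof}

The second source turns closure under short sequences into closure under long ones. It takes the place of independent families.

\begin{lma}[UA]\label{Long}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\) and \(Q\) is closed under \({<}\mu\)-sequences. Suppose \(P_\mu(\theta)\) has size less than \(\cf(\delta)\) and carries a fine countably complete ultrafilter \(D\). Then \(Q\) is closed under \(\theta\)-sequences.
\end{lma}
\begin{proof}
Let \(i\) be the ultrapower by \(D\). By Corollary \ref{Internal}, \(i\res Q\) is definable over \(Q\) and \(i(Q)\subseteq Q\). Since \(e\res\sigma\in Q\) for every \(\sigma\in P_\mu(\theta)\), the function
\[g=[\sigma\mapsto e\res\sigma]_D\]
belongs to \(i(Q)\), and hence to \(Q\). By fineness, \(g(i(\xi))=i(e(\xi))\) for all \(\xi<\theta\). Therefore \(e\res\theta=i^{-1}\circ g\circ(i\res\theta)\) belongs to \(Q\), and (F1) applies.
\end{proof}

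\subsection{Finding Fine Ultrafilters}
To combine the two lemmas we need fine ultrafilters, which we obtain from small covers of the sets \(e[\theta]\). The bound on these covers adapts an idea from \cite[\S4.1]{CC}: the restriction of a Ketonen embedding to an ultrapower, if it is internal, is Ketonen there.

\begin{lma}[UA]\label{Bound}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\) and \(\gamma\leq\cf(\delta)\) is a strong limit cardinal. If \(\theta<\gamma\) is a uniform regular cardinal, then \(\cf^Q(\sup e[\theta])<\gamma\).
\end{lma}
\begin{proof}
Let \(i:V\to N\) be Ketonen at \(\theta\), so \(i\) is the ultrapower by a nonprincipal ultrafilter on \(\theta\). Put
\[a=\sup e[\theta],\qquad b=\sup e[\delta],\qquad c=\sup i[\theta].\]
By Corollary \ref{Internal}, \(i\res Q\) is an internal ultrapower embedding of \(Q\). We check that in \(Q\) it is Ketonen at \(a\).

Let \(e'=i(e):N\to i(Q)\). This is an internal ultrapower embedding of \(N\) with seed \(i(b)\), and \(e'\circ i=i\circ e\). Since \(c\) is not uniform in \(N\),
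\[e'(c)=\sup e'[c]=\sup(i\circ e)[\theta]=\sup i[a],\]
and by the elementarity of \(e'\) this ordinal is not uniform in \(i(Q)\). It is also a seed for \(i\res Q\). Indeed, every element of \(i(Q)\) has the form
\[e'\big(i(f)(c)\big)\big(i(b)\big)=i(e(f))\big(e'(c)\big)\big(i(b)\big)=i(F)\big(e'(c)\big),\]
where \(F\in Q\) is given by \(F(y)=e(f)(y)(b)\).

Suppose that \(\cf^Q(a)\geq\gamma\). Let \(\alpha=\theta^+\). Then \(|i(\alpha)|\leq2^\theta\), so \(i(\alpha)<\gamma\). As \(\gamma\) is a strong limit cardinal in \(Q\), we may apply Lemma \ref{Short} inside \(Q\) to \(i\res Q\). It gives \(i[\alpha]\in i(Q)\subseteq N\), contrary to (F2).
\end{proof}

\begin{prp}[UA]\label{Limit}
Suppose \(e:V\to Q\) is Ketonen at \(\delta\), and \(\gamma\leq\cf(\delta)\) is a strong limit cardinal that is a limit of uniform regular cardinals. Then \(Q\) is closed under \({<}\gamma\)-sequences.
\end{prp}
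\begin{proof}
Let \(\mu\) be least such that \(e(\mu)\geq\gamma\). By Lemma \ref{Short}, \(Q\) is closed under \({<}\mu\)-sequences. Fix a uniform regular \(\theta<\gamma\). By Lemmas \ref{Cover} and \ref{Bound}, there is \(Y\in Q\) with \(e[\theta]\subseteq Y\subseteq e(\theta)\) and \(|Y|^Q<\gamma\leq e(\mu)\). The ultrafilter on \(P_\mu(\theta)\) derived from \(e\) using \(Y\) is fine and countably complete, and \(|P_\mu(\theta)|\leq2^\theta<\gamma\). By Lemma \ref{Long}, \(Q\) is closed under \(\theta\)-sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Closure}]
We may assume \(e\) is not the identity, so \(e\) is discontinuous at \(\gamma^+\). In \(Q\), the ordinal \(\sup e[\gamma^+]\) then lies below the successor of the singular cardinal \(e(\gamma)=\sup e[\gamma]\). Its cofinality in \(Q\) is therefore less than \(e(\alpha)\) for some \(\alpha<\gamma\). By Lemma \ref{Cover}, there is \(Y\in Q\) with \(e[\gamma^+]\subseteq Y\) and \(|Y|^Q<e(\alpha)\). If \(\theta\in[\alpha,\gamma)\) is regular, then \(Y\cap e(\theta)\) is bounded in \(e(\theta)\) and contains \(e[\theta]\), so \(\theta\) is uniform.

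By Proposition \ref{Limit}, \(Q\) is closed under \({<}\gamma\)-sequences. Since \(\cf(\gamma)=\omega\), it follows that \(e[\gamma]\in Q\). Let \(X\) be the set of countable subsets of \(\gamma\). Then \(e[X]\) is the set of countable subsets of \(e[\gamma]\), which belongs to \(Q\). By K\"onig's theorem \(|X|\geq\gamma^+\), so (F1) completes the proof.
\end{proof}

\section{The Strongly Compact Cardinals}\label{MainSection}
We can now prove Goldberg's theorem.

\begin{thm}[UA]\label{Main}
If \(\kappa\) is strongly compact, then \(\kappa\) is supercompact or is a measurable limit of supercompact cardinals.
\end{thm}

The two alternatives are treated together: we find a supercompact cardinal in every interval \((\nu,\kappa]\).

\subsection{Pulling Back an Embedding}
\begin{thm}[UA]\label{Interval}
Suppose \(\gamma=\beth_\gamma\), \(\cf(\gamma)=\omega\), and \(2^\gamma=\gamma^+\). Suppose \(\nu<\kappa<\gamma\) and \(j:V\to M\) is an ultrapower embedding with \(\crt(j)>\nu\) and \(j(\kappa)\geq\gamma\). Then some cardinal in \((\nu,\kappa]\) is \({<}\gamma\)-supercompact.
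\end{thm}

The comparison in the proof is that of \cite[\S3.2]{Equivalence}, and the first two claims have counterparts in \cite[\S\S5.3--5.4]{CC}. The third uses the method of Solovay's Lemma \cite{Solovay}, which Goldberg also applies at the corresponding point of the Irreducibility Theorem.

\begin{proof}
Let \(\eta=\gamma^+\). Let \(e:V\to Q\) be Ketonen at \(\eta\), and put \(b=\sup e[\eta]\). By Theorem \ref{Closure}, \(Q\) is closed under \(\eta\)-sequences. In particular \(e\res\eta\) and \(e\res V_\gamma\) belong to \(Q\). Moreover \(\cf^Q(b)=\eta\), so \(\eta\) is not uniform in \(Q\).

Put \(a=\sup j[\eta]\). Working in \(M\), let \(h:M\to P\) be Ketonen at \(a\). Then
\[c=\sup h[a]=\sup(h\circ j)[\eta]\]
is not uniform in \(P\). By Theorem \ref{Universal}, there is an internal ultrapower embedding \(k:Q\to P\) such that
\[k\circ e=h\circ j\qquad\text{and}\qquad k(b)=c.\]

\begin{clm}\label{Fixed}
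\(k(\gamma)=\gamma\) and \(k(\eta)=\eta\).
\end{clm}
\begin{proof}[Proof of Claim \ref{Fixed}]
Work in \(Q\), where the hypotheses on \(\gamma\) still hold. Suppose \(\alpha<\gamma\leq k(\alpha)\). Since \(2^\gamma=\eta\), Lemma \ref{Small} gives a countably complete ultrafilter \(D\) on \(\eta\) whose embedding \(i\) satisfies \(i(\alpha)\geq\gamma\). As \(\eta\) is not uniform, \(D\) contains a bounded subset of \(\eta\). This set is a countable union of sets of size less than \(\gamma\), so \(D\) contains a set of size \(\lambda<\gamma\). But then \(|i(\alpha)|\leq|\alpha|^\lambda<\gamma\), a contradiction.

Thus \(k(\gamma)=\sup k[\gamma]=\gamma\), and \(\eta\leq k(\eta)=(\gamma^+)^P\leq\eta\).
\end{proof}

\begin{clm}\label{Agreement}
\(\cf^M(a)=\eta\), and \(M\) satisfies that \(P\) is closed under \(\eta\)-sequences. Consequently \(V_\gamma^M=V_\gamma^P=k(V_\gamma)\).
\end{clm}
\begin{proof}[Proof of Claim \ref{Agreement}]
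Since \(h\res a\in M\) and \(P\subseteq M\),
\[\eta=\cf(a)\leq\cf^M(a)=\cf^M(c)\leq\cf^P(c)=k(\cf^Q(b))=\eta.\]
Claim \ref{Fixed} also gives \(\eta=(\gamma^+)^P\leq(\gamma^+)^M\leq\eta\). In \(M\), \(\gamma\) is still a beth fixed point of cofinality \(\omega\). So Theorem \ref{Closure} applies in \(M\) to \(h\), and yields the closure of \(P\). The last assertion follows since \(V_\gamma^M\) has size \(\gamma\) in \(M\).
\end{proof}

Let \(s=k(e\res V_\gamma)\). By elementarity and Claim \ref{Agreement}, \(s\in P\) is an elementary embedding from \(V_\gamma^M\) to \(k(e(V_\gamma))=h(j(V_\gamma))\).

\begin{clm}\label{Range}
\(\ran(s)\subseteq\ran(h)\).
\end{clm}
\begin{proof}[Proof of Claim \ref{Range}]
By (F3), fix \(g:\eta\to V_\gamma\) that takes each value in \(V_\gamma\) on a stationary set of ordinals of cofinality \(\omega\). Then \(g\in Q\), and \(g\) has the same property there. For all \(\xi<\eta\),
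\[(e\res V_\gamma)(g(\xi))=e(g)\big((e\res\eta)(\xi)\big).\]
Let \(u=k(e\res\eta)\). Applying \(k\) to this statement, we obtain
\begin{equation}\label{Identity}
s\big(k(g)(\xi)\big)=h(j(g))\big(u(\xi)\big)\qquad\text{for all }\xi<\eta.
\end{equation}

Choose an increasing continuous cofinal \(v:\eta\to a\) in \(M\). By Claim \ref{Agreement}, \(h\circ v\in P\). Both \(u\) and \(h\circ v\) are increasing cofinal maps from \(\eta\) to \(c\) that are continuous at ordinals of cofinality \(\omega\). Hence there is a club \(C\subseteq\eta\) in \(P\) such that they agree at every point of \(C\) of cofinality \(\omega\).

Now let \(x\in V_\gamma^M=k(V_\gamma)\). By the choice of \(g\) and the elementarity of \(k\), there is \(\xi\in C\) of cofinality \(\omega\) with \(k(g)(\xi)=x\). By (\ref{Identity}),
\[s(x)=h(j(g))\big(h(v(\xi))\big)=h\big(j(g)(v(\xi))\big).\qedhere\]
\end{proof}

We can therefore define an elementary embedding
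\[t=h^{-1}\circ s:V_\gamma^M\to V_{j(\gamma)}^M.\]
It belongs to \(M\), since \(s\in P\subseteq M\) and \(h\) is definable over \(M\). For \(x\in V_\gamma\) we have \(s(k(x))=k(e(x))=h(j(x))\), so
\[t(k(x))=j(x).\]
If \(\xi\leq\nu\), then \(\xi\leq k(\xi)\leq t(k(\xi))=j(\xi)=\xi\), so both \(k\) and \(t\) fix \(\xi\). On the other hand, \(t(k(\kappa))=j(\kappa)\geq\gamma>k(\kappa)\). Thus \(t\) has a critical point in the interval \((k(\nu),k(\kappa)]\).

By Lemma \ref{Magidor} in \(M\), this critical point is supercompact in \(V_\gamma^M=k(V_\gamma)\). By the elementarity of \(k\), some cardinal in \((\nu,\kappa]\) is supercompact in \(V_\gamma\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Fix \(\nu<\kappa\), and let \(\gamma>\kappa\) be any beth fixed point of cofinality \(\omega\). By (F5), \(2^\gamma=\gamma^\omega\leq(\gamma^+)^{<\kappa}=\gamma^+\). The ultrapower by a fine \(\kappa\)-complete ultrafilter on \(P_\kappa(\gamma)\) has critical point \(\kappa\) and sends \(\kappa\) above \(\gamma\). So by Theorem \ref{Interval}, some cardinal in \((\nu,\kappa]\) is \({<}\gamma\)-supercompact. There is a proper class of such \(\gamma\), so a single cardinal in \((\nu,\kappa]\) works for unboundedly many of them, and this cardinal is supercompact.

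Since \(\nu\) was arbitrary, \(\kappa\) is supercompact or a limit of supercompact cardinals. It is measurable because it is strongly compact.
\end{proof}

\subsection{The Local Theorem}\label{LocalSection}
The lemmas of Section \ref{ClosureSection} also give Goldberg's local theorem, which was not needed above.

\begin{thm}[UA]\label{Local}
Let \(\delta\) be regular, let \(\kappa\leq\delta\) be the least \(\delta\)-strongly compact cardinal, and let \(e:V\to Q\) be Ketonen at \(\delta\). Then \(\crt(e)=\kappa\), \(e(\kappa)>\delta\), and \(Q\) is closed under \({<}\delta\)-sequences.
\end{thm}

In \cite{CC} this is stated for the uniform countably complete ultrafilter \(U\) on \(\delta\) that is least in the seed order. Its embedding \(j_U:V\to M_U\) is Ketonen at \(\delta\). Otherwise \(M_U\) would have a countably complete ultrafilter, possibly principal, that extends the tail filter on an ordinal in \([\sup j_U[\delta],[\id]_U]\). Its \(U\)-limit would be uniform on \(\delta\), and would precede \(U\) by the definition of the seed order.

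\begin{proof}
Let \(j:V\to M\) be the ultrapower by a fine \(\kappa\)-complete ultrafilter on \(P_\kappa(\delta)\). Then \(j[\delta]\) is covered by a set in \(M\) of \(M\)-cardinality less than \(j(\kappa)\). So every regular cardinal in \([\kappa,\delta]\) is uniform, and \(\delta\leq\cf^M(\sup j[\delta])<j(\kappa)\). We first show that \(e\res\kappa\) is the identity.

Suppose the uniform regular cardinals below \(\kappa\) are bounded in \(\kappa\). Then \(M\) has no uniform regular cardinals in \([\kappa,j(\kappa))\), so \(\sup j[\delta]\) is not uniform in \(M\). By Theorem \ref{Universal}, \(j\) factors through \(e\), and so \(e\res\kappa\) is the identity.

Suppose instead that they are unbounded. By Proposition \ref{Limit}, \(Q\) is closed under \({<}\kappa\)-sequences, so \(e\res V_\alpha\in Q\) for all \(\alpha<\kappa\). If \(\crt(e)<\kappa\), then Lemma \ref{Magidor}, applied in \(Q\) to these maps for limit \(\alpha>\crt(e)\), shows that \(\crt(e)\) is \({<}\kappa\)-supercompact. By (F6) it is \(\delta\)-strongly compact, contrary to the minimality of \(\kappa\).

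In either case \(e\res\kappa\) is the identity, so \(Q\) is closed under \({<}\kappa\)-sequences. For regular \(\theta\in[\kappa,\delta)\), we have \(|P_\kappa(\theta)|=\theta\) by (F5), so \(Q\) is closed under \(\theta\)-sequences by Lemma \ref{Long}. For singular \(\theta\), closure under \({<}\theta\)-sequences implies closure under \(\theta\)-sequences. Hence \(Q\) is closed under \({<}\delta\)-sequences.

Finally, in \(Q\) every regular cardinal in \([e(\kappa),e(\delta)]\) is uniform, while \(\cf^Q(\sup e[\delta])\) is not. So \(\delta\leq\cf^Q(\sup e[\delta])<e(\kappa)\), and in particular \(\crt(e)=\kappa\).
\end{proof}

\section{Questions}
We end with two questions suggested by the proof. The first concerns how much of UA it really uses.

\begin{qst}
Suppose there is a strongly compact cardinal and the conclusion of Theorem \ref{Universal} holds at every \(\delta\). Must UA hold?
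\end{qst}

The second concerns the restriction to successors of singular strong limit cardinals, which is harmless for Theorem \ref{Main} but loses level-by-level information.

\begin{qst}[UA]
Can the argument of Theorem \ref{Interval} be carried out at an arbitrary successor cardinal, so as to give a similarly short proof of the Irreducibility Theorem of \cite{Book}?
\end{qst}

\end{document}
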